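\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newcommand{\A}[1]{{\bf (#1)}}
\def\R{\mathbb R}\def\E{\mathbb E}\def\D{\mathbb D}
\def\bE{\overline{\mathbb E}}
\def\x{{\mathbf x}}\def\y{{\mathbf y}}\def\z{{\mathbf z}}\def\h{{\mathbf h}}
\def\X{{\mathbf X}}\def\Z{{\mathbf Z}}\def\F{{\mathbf F}}
\def\bt{{\boldsymbol\theta}}
\def\cE{\mathcal E}\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cN{\mathcal N}
\def\fM{\mathfrak M}\def\eps{\varepsilon}\def\ii{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A square Dini criterion for Kolmogorov chains]{A square Dini criterion for the martingale problem of degenerate Kolmogorov chains with continuous diffusion}
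\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of differential equations forced by a Brownian motion through its first component. We prove that the martingale problem is well posed when the diffusion matrix is only continuous, the drift is only Lipschitz in the variables that transmit the noise, and the drift has the critical H\"older regularity in the other variables, with a square Dini modulus. We also prove that the square Dini condition is necessary: without it, uniqueness can fail from every starting point, already for a scalar kinetic equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Martingale problem and freezing techniques}
For a uniformly elliptic operator $\frac12\Tr(aD^2)$, Stroock and Varadhan \cite{SV} deduced from $L^p$ estimates that spatial continuity of $a$ suffices for uniqueness in the martingale problem. Bass and Perkins \cite{BP} found a shorter argument when $a$ is H\"older continuous. They test the difference of two solutions against a Gaussian kernel frozen at its terminal point, and the H\"older exponent makes the error integrable in time. Menozzi \cite{M11} carried this argument over to degenerate chains. His Gaussian kernel, taken from \cite{DM}, comes from linearizing the drift along a backward characteristic.

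We keep the idea of freezing along a backward characteristic, and we change two things. First, we do not linearize. The reference process keeps the full non-linear dependence on the variables that transmit the noise, so that the corresponding Jacobians need no continuity. This process is not Gaussian, and we estimate it by a control argument. Second, we test against Littlewood--Paley kernels. The errors made at different scales are then added in $\ell^2$ rather than in $\ell^1$. This removes the need for any rate of continuity of $a$, and leaves a square Dini condition on the drift.

That condition turns out to be the exact one. When it fails, the drift can imprint on the law of the process a Riesz product whose coefficients depend on the volatility. As in Kakutani's dichotomy \cite{Ka}, the volatility can then be read off the current position. A continuous diffusion coefficient can feed this reading back into the equation, so that a vanishing perturbation at fine scales is amplified into a visible one. Singular laws for continuous coefficients go back to Fabes and Kenig \cite{FK}. Disproving uniqueness by two multiscale approximations is the strategy of Nadirashvili \cite{Na} and Safonov \cite{Sa}, whose coefficients are discontinuous.

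\subsection{Statement of the problem and main results}
We study the system
\begin{equation}\label{SYST}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\,dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
\end{aligned}
\end{equation}
where the Brownian motion $W$ and each $X^i$ take values in $\R^d$. Bold letters denote elements of $\R^{nd}$, we write $\x^{i,n}=(x_i,\dots,x_n)$, and $D_i$ is the gradient in $x_i$. With $a=\sigma\sigma^*$, the generator is
\[
L_t=\tfrac12\Tr\big(a(t,\x)D_1^2\big)+\sum_{i=1}^nF_i(t,\x)\cdot D_i .
\]
A \emph{modulus} is a non-decreasing function $\omega:\R_+\to\R_+$ with $\omega(0+)=0$. Our first assumption is global.
\begin{trivlist}
\item[\A{UE}] The coefficients are Borel, $|\F(t,\x)|/(1+|\x|)$ is bounded, and $\Lambda^{-1}I_d\le a\le\Lambda I_d$ for some $\Lambda\ge1$.
\end{trivlist}
The others are local. Each point of $\R_+\times\R^{nd}$ must have a neighbourhood $I\times B_1\times\dots\times B_n$, a product of an interval and of balls, on which they hold. The sets and moduli may depend on the neighbourhood.
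\begin{trivlist}
\item[\A{C}] The map $a(t,\cdot)$ is continuous, uniformly in $t$.
\item[\A{ND}] For $2\le i\le n$ there is a compact convex set $\cE_{i-1}\subset GL_d(\R)$ such that, for all $(t,\x^{i,n})$, the map $x_{i-1}\mapsto F_i(t,\x^{i-1,n})$ is Lipschitz and its Jacobian belongs to $\cE_{i-1}$ almost everywhere.
\item[\A{R}] For $2\le i\le j\le n$ there is a modulus $\omega_{ij}$ such that, if $\x$ and $\y$ differ only in their $j$-th block,
\[
|F_i(t,\x)-F_i(t,\y)|\le |x_j-y_j|^{\frac{2i-3}{2j-1}}\,\omega_{ij}(|x_j-y_j|).
\]
\end{trivlist}

The theorem of \cite{M11} gives well-posedness under \A{UE} and \A{ND} when $\F$ is Lipschitz and both $a$ and the Jacobians $D_{i-1}F_i$ are H\"older continuous. Continuous diffusion matrices were treated by Brunick \cite{Br} and Priola \cite{Pr} when $F_2,\dots,F_n$ are linear, and by Menozzi \cite{M18} for drifts as in \cite{M11}. For $n=2$ and $F_2=x_1$, Hao and Zhang \cite{HZ} recently obtained Krylov estimates and weak existence with a measurable $a$.

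For rough drifts, the closest result is due to Chaudru de Raynal and Menozzi \cite{CM}, after \cite{Ch} for $n=2$. They assume that $a$ and the Jacobians are H\"older continuous, and that $F_i$ is H\"older continuous in $x_j$ with an exponent strictly above $(2i-3)/(2j-1)$. Below this threshold they give counterexamples of Peano type. They leave open the cases of a continuous $a$, of continuous Jacobians, and of critical exponents. Our first theorem addresses the three at once, and it allows discontinuous Jacobians.

\begin{THM}\label{T1}
Assume \A{UE}, \A{C}, \A{ND} and \A{R}, with
\begin{equation}\label{SD}
\int_0^1\omega_{ii}(r)^2\,\frac{dr}r<\infty,\qquad 2\le i\le n .
\end{equation}
Then the martingale problem for $(L_t)$ has exactly one solution from each $(s,\x)\in\R_+\times\R^{nd}$. Equivalently, \eqref{SYST} has a weak solution, which is unique in law.
\end{THM}

No rate is imposed on $\omega_{ij}$ for $j>i$. In particular, a Lipschitz drift satisfies \A{R} and \eqref{SD}, so the theorem of \cite{M11} holds with a continuous $a$ and with no differentiability assumption on $\F$. Our second theorem shows that \eqref{SD} cannot be weakened.

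\begin{THM}\label{T2}
Let $n=2$, $d=1$ and $\alpha_0\in(0,1]$. Let $\omega$ be a modulus such that $r^{-1/3}\omega(r)$ is non-increasing and $\int_0^1\omega(r)^2dr/r=\infty$. There are continuous coefficients, with $F_1=0$ and $F_2-x_1$ bounded, such that:
\begin{enumerate}
\item[(i)] $a$ and $D_1F_2$ are uniformly continuous in $\x$, uniformly in $t$, with $1\le a\le1+\alpha_0$ and $|D_1F_2-1|\le\alpha_0/4$;
\item[(ii)] $|F_2(t,x_1,x_2+h)-F_2(t,x_1,x_2)|\le|h|^{1/3}\omega(|h|)$ for all $t,\x,h$;
\item[(iii)] for every $\x\in\R^2$, the martingale problem has at least two solutions from $(0,\x)$.
\end{enumerate}
\end{THM}

Adding independent linear coordinates, and the equations $dX^i=X^{i-1}dt$ for $i\ge3$, we obtain a characterization.

\begin{COR}
Let $n\ge2$, $d\ge1$, and let $\omega$ be a modulus with $r^{-1/3}\omega(r)$ non-increasing. The martingale problem is well posed for all coefficients satisfying \A{UE}, \A{C}, \A{ND} and \A{R} with $\omega_{ij}=\omega$ if and only if $\int_0^1\omega(r)^2dr/r<\infty$.
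\end{COR}

For $\omega(r)=|\log r|^{-p}$ near $0$, the criterion is $p>1/2$. Two questions are not treated here. We do not consider the locally unbounded drifts $F_1\in L^q_tL^p_\x$ that \cite{CM} also allows. Also, our example concerns $\omega_{22}$, and we do not decide whether \eqref{SD} can be relaxed for $i\ge3$ alone.

\section{Choice of the reference process}
Set $Q=n^2d$ and
\[
\D_r\x=(rx_1,r^3x_2,\dots,r^{2n-1}x_n),\qquad \|\x\|=\max_i|x_i|^{1/(2i-1)},\qquad\langle\x\rangle=1+\|\x\|.
\]
Then $\det\D_r=r^Q$, $\|\D_r\x\|=r\|\x\|$, and $\|\cdot\|$ is subadditive. H\"older norms are taken with respect to $\|\cdot\|$. In Sections 2 and 3, the constants $C$ depend only on $n,d,\Lambda$, the sets $\cE_i$, and fixed test functions and exponents.

\subsection{Some estimates on non-linear chains with additive noise}
A \emph{reference chain} is a system
\[
dZ^1_s=a_0(s)^{1/2}dW_s,\qquad dZ^i_s=f_i(s,Z^{i-1}_s)\,ds,\quad 2\le i\le n,
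\]
with Borel coefficients such that $\Lambda^{-1}I_d\le a_0\le\Lambda I_d$, $f_i(s,0)=0$ and $Df_i\in\cE_{i-1}$. We assume that $f_i(s,\cdot)$ is smooth with bounded derivatives, but no constant will depend on the derivatives of order two or more. Let $\mathcal A_s$ be the generator and $P_{s,t}$ the transition operators.

This class is invariant under time shifts and under the dilations $(s,\z)\mapsto(r^2s,\D_r\z)$. A reference chain is solved by successive quadratures. Hence $P_{s,t}$ preserves $C_b^\infty$, and
\begin{equation}\label{MOM}
\|\Z_t\|\le C\Big(\|\Z_s\|+(t-s)^{1/2}+\sup_{[s,t]}|Z^1-Z^1_s|\Big).
\end{equation}
The flow is triangular with unit diagonal, so it preserves Lebesgue measure. Its inverse is a reference chain in reversed time, with the sets $-\cE_i$. Thus $P_{s,t}$ is a contraction of every $L^p$, and its adjoint $P^*_{s,t}$ obeys the same estimates as $P_{s,t}$.

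If $u(s)=P_{s,t}g$ with $g\in C_b^\infty$, the gradients $v_i=D_iu$ solve $(\partial_s+\mathcal A_s)v_i=-Df_{i+1}^*v_{i+1}$, the right side being zero for $i=n$. Therefore
\begin{equation}\label{DUH}
v_i(s)=P_{s,s'}v_i(s')+\int_s^{s'}P_{s,\tau}\big[Df^*_{i+1}v_{i+1}(\tau)\big]\,d\tau,\qquad s\le s'\le t .
\end{equation}

We bound the gradient by steering the linearized system to zero. This is the principle of Bismut's formula; see \cite{AT,WZ} for degenerate versions. The control must not look at the future values of the Jacobians. The next lemma, proved in Appendix \ref{APPA}, provides such a control.

\begin{LEM}\label{CONTROL}
Let $\xi\in\R^{nd}$, and let $A_i$, $1\le i<n$, be progressively measurable processes with values in $\cE_i$. There is an adapted Lipschitz path $J$ on $[0,1]$ such that
\[
J(0)=\xi,\qquad J(1)=0,\qquad |\dot J_1|\le C|\xi|,\qquad \dot J_i=A_{i-1}J_{i-1}\quad(i\ge2).
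\]
\end{LEM}

\begin{LEM}
For $g\in C_b^\infty$ and $s<t$,
\begin{align}
|D_iP_{s,t}g|&\le C(t-s)^{1/2-i}(P_{s,t}g^2)^{1/2},\label{GRAD}\\
\|P_{s,t}g\|_\infty&\le C(t-s)^{-Q/2}\|g\|_1,\label{ULTRA}\\
\|P_{s,t}g\|_{C^{1/2}}+\|D_1P_{s,t}g\|_{C^{1/2}}&\le C(t-s)^{-3/4}\|g\|_\infty\quad\text{if }t-s\le1.\label{HOLD}
\end{align}
\end{LEM}

\begin{proof}
For \eqref{GRAD} we may take $s=0$, $t=1$, by scaling. Apply Lemma \ref{CONTROL} with $A_i(\tau)=Df_{i+1}(\tau,Z^i_\tau)$. The drift of $\sum_iv_i(\tau,\Z_\tau)\cdot J_i(\tau)$ reduces to $v_1\cdot\dot J_1$. Hence
\[
|Du(0,\z)\cdot\xi|\le C|\xi|\,\E\int_0^1|v_1(\tau,\Z_\tau)|\,d\tau .
\]
It\^o's isometry gives $\E\int_0^1|v_1|^2d\tau\le\Lambda\,\E g(\Z_1)^2$, and \eqref{GRAD} follows.

Fix $p>nd\vee2$. By \eqref{GRAD}, Sobolev's embedding and scaling, $\|P_{s,t}g\|_\infty\le C(t-s)^{-Q/(2p)}\|g\|_p$. With $s'=(s+t)/2$ we get
\[
\|P_{s,t}g\|_\infty\le C(t-s)^{-Q/(2p)}\|P_{s',t}g\|_\infty^{1-1/p}\|g\|_1^{1/p}.
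\]
So the finite quantity $N=\sup_{t-T\le s<t}(t-s)^{Q/2}\|P_{s,t}g\|_\infty$ satisfies $N\le CN^{1-1/p}\|g\|_1^{1/p}$, for every $T$. This is \eqref{ULTRA}.

Finally, \eqref{GRAD} implies
\begin{equation}\label{LIP}
|P_{s,t}g(\z+\h)-P_{s,t}g(\z)|\le C\|g\|_\infty\min\big(1,\|\h\|(t-s)^{-1/2}\big).
\end{equation}
The $C^{1/2}$ seminorm of $P_{s,t}g$ is thus at most $C(t-s)^{-1/4}\|g\|_\infty$. Inserting this in \eqref{DUH} on $[0,1/2]$, we bound the seminorm of $D_1P_{0,1}g$ by $C\|g\|_\infty$. Scaling gives \eqref{HOLD}.
\end{proof}

For $w>0$ we use the weighted norm
\[
|G|_w=\sup_\z\,\langle\z\rangle^w\Big(|G(\z)|+\sup_{0<\|\h\|\le1}\frac{|G(\z+\h)-G(\z)|}{\|\h\|^{1/4}}\Big).
\]

\begin{PROP}\label{REF}
Let $\psi$ be a Schwartz function and $s\le0$. Suppose either that $\rho=1$ and $|s|\le1$, or that $\rho>1$, $\rho^2/4<|s|\le\rho^2$ and $\int\psi=0$. Then $\Phi=\rho^Q(P_{s,0}\psi)(\D_\rho\,\cdot)$ satisfies, for every $w>0$,
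\[
|\Phi|_w+\sum_i|D_i\Phi|_w+|D_1^2\Phi|_w\le C_w\,\rho^{-1/2}.
\]
\end{PROP}

\begin{proof}
We first show that $\Phi$, $D_i\Phi$ and $D_1^2\Phi$ have $C^{1/2}$ norms at most $C/\rho$.

If $\rho=1$, then \eqref{DUH} with $s'=0$ bounds $v_n,\dots,v_1$ successively. We write
\[
P_{s,0}D_i\psi=D_i\psi+\int_s^0P_{s,\tau}\mathcal A_\tau D_i\psi\,d\tau,
\]
where $|\mathcal A_\tau D_i\psi|\le C$, and apply \eqref{HOLD} in \eqref{DUH}.

If $\rho>1$, then $\int gP_{s/2,0}\psi=\int\psi\,(P^*_{s/2,0}g-P^*_{s/2,0}g(0))$. By \eqref{LIP} for the adjoint, $\|P_{s/2,0}\psi\|_1\le C/\rho$. After dilation, $\Phi$ is therefore obtained by letting a reference chain act, for a time in $[1/8,1/2]$, on a function of $L^1$ norm at most $C/\rho$. Split this time into three equal parts. Use \eqref{ULTRA} on the first, \eqref{GRAD} on the second, and \eqref{DUH} with \eqref{HOLD} on the third. This proves the claim.

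Next, duality and \eqref{MOM} for the reversed chain give $\int\langle\z\rangle^w|\Phi|\le C_w$ for all $w$. As $\Phi$ is bounded in $C^{1/2}$, it follows that $|\Phi|\le C_w\langle\z\rangle^{-w}$ for all $w$. The same decay passes to $D_i\Phi$ and then to $D_1^2\Phi$, because a derivative bounded in $C^{1/2}$ is approximated by difference quotients at a polynomial rate. Each of our functions is now bounded by $\min(C\rho^{-1},C_w\langle\z\rangle^{-2w})$, and its increments by $\min(C\rho^{-1}\|\h\|^{1/2},C_w\langle\z\rangle^{-2w})$. Take geometric means.
\end{proof}

\subsection{Freezing of the initial dynamics and associated estimates}
Theorem \ref{T1} will be reduced to the following global situation, where $0<\eps\le1$.
\begin{trivlist}
\item[\A{S-$\eps$}] \A{UE} and \A{C} hold, \A{ND} holds globally, and $F_1=0$. There is a Borel $a_0$ with $\Lambda^{-1}I_d\le a_0\le\Lambda I_d$ and $|a(t,\x)-a_0(t)|\le\eps$. If $\x,\y$ differ only in a block $j\ge i\ge2$, and $r=\|\x-\y\|$, then
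\[
|F_i(t,\x)-F_i(t,\y)|\le\begin{cases}\eps\,r^{2i-3}&\text{if }j>i,\\ \varpi(r)\,r^{2i-3}&\text{if }j=i,\end{cases}
\qquad\text{where}\quad\sup_{r>0}\sum_{m\in\mathbb Z}\varpi(2^mr)^2\le\eps^2 .
\]
\end{trivlist}
This condition is invariant under time shifts and dilations. It implies
\begin{equation}\label{CRIT}
|F_i(t,\x)-F_i(t,\y)|\le C\|\x-\y\|^{2i-3},\qquad i\ge2,\quad\x,\y\in\R^{nd}.
\end{equation}

\subsubsection*{Characteristics and maximal functions}
Put $\F=0$ for negative times. A \emph{characteristic} is a solution of $\dot\bt_s=\F(s,\bt_s)$ on $\R$. At least one passes through each point, and we shall need neither uniqueness nor a measurable choice. Any two of them satisfy, as in \cite{CM},
\begin{equation}\label{FLOW}
\|\bt_s-\bt'_s\|\le C\big(\|\bt_t-\bt'_t\|+|t-s|^{1/2}\big).
\end{equation}
Indeed, let $R$ be the maximum of $\|\bt-\bt'\|$ between $s$ and $t$. If $R>2\|\bt_t-\bt'_t\|$, then \eqref{CRIT} gives $R^{2i-1}\le(R/2)^{2i-1}+C|t-s|R^{2i-3}$ for some $i\ge2$, so $R^2\le C|t-s|$.

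A \emph{tube} of radius $r$ is a set $\{(s,\x):|s-t|<r^2,\ \|\x-\bt_s\|<r\}$, with $\bt$ a characteristic. Its measure is a constant times $r^{Q+2}$. By \eqref{FLOW}, every tube of radius at most $r$ that meets it lies in the tube with the same $(t,\bt)$ and radius $Cr$. Hence the infimum of the radii of the tubes containing two given points is a quasi-distance, whose balls are comparable to tubes. With Lebesgue measure, $\R^{1+nd}$ is thus a space of homogeneous type.

Let $\mathcal M$ be the uncentred maximal operator over tubes. Let $M$ be the one over $\|\cdot\|$-balls, acting on $\x$ only, and set $\fM=\mathcal MM$. On a space of homogeneous type, the maximal operator is bounded on $L^q(\ell^2)$ for $1<q<\infty$. This is the Fefferman--Stein inequality, see \cite{GLY}. Therefore
\begin{equation}\label{FS}
\Big\|\Big(\sum_k|\fM g_k|^2\Big)^{1/2}\Big\|_q\le C\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_q .
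\end{equation}

\subsubsection*{Littlewood--Paley kernels}
Write $G^{(k)}=2^{kQ}G(\D_{2^k}\cdot)$. Fix a real even Schwartz function $\varphi$ with $\hat\varphi(\xi)=1$ for $\|\xi\|\le1$ and $\hat\varphi(\xi)=0$ for $\|\xi\|\ge2$. Let $S_k$ be the convolution in $\x$ with $\varphi^{(k)}$, and set
\[
\Delta_{-1}=0,\quad\Delta_0=S_0,\quad\Delta_k=S_k-S_{k-1}\ (k\ge1),\quad\tilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}.
\]
Then $\tilde\Delta_k\Delta_k=\Delta_k$ and $S_kS_{k+1}=S_k$. The anisotropic Littlewood--Paley inequality \cite[Chapter 5]{Tr} reads
\begin{equation}\label{LP}
\Big\|\Big(\sum_k|\Delta_kg|^2\Big)^{1/2}\Big\|_q\le C\|g\|_q,\qquad1<q<\infty .
\end{equation}

\begin{LEM}\label{PAIR}
Let $\nu$ be a finite signed measure on $\R^{nd}$, $m\ge0$ and $\|\x-\y\|\le2^{-m}$. Then
\[
\Big|\int G^{(m)}(\cdot-\y)\,d\nu\Big|\le C|G|_{Q+2}\sum_{l\ge0}2^{-|l-m|/4}M\Delta_l\nu(\x)+C\Big|\int G\Big|\,MS_{m+1}\nu(\x).
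\]
\end{LEM}

\begin{proof}
Since $|S_m\nu(\y)|=|S_mS_{m+1}\nu(\y)|\le CMS_{m+1}\nu(\x)$, we may subtract $(\int G)\varphi$ and assume $\int G=0$. The integral equals $\sum_l\int(\tilde\Delta_lG^{(m)})(\cdot-\y)\,\Delta_l\nu$. With $j=l\wedge m$,
\[
|\tilde\Delta_lG^{(m)}(\z)|\le C|G|_{Q+2}\,2^{-|l-m|/4}\,2^{jQ}\langle\D_{2^j}\z\rangle^{-Q-1}.
\]
For $l\ge m+2$, this follows from the zero mean of the kernel of $\tilde\Delta_l$ and the H\"older continuity of $G$. For $l<m+2$, it follows from the zero mean of $G$ and the smoothness of that kernel. Since $\|\x-\y\|\le2^{-j}$, each term is controlled by $M\Delta_l\nu(\x)$.
\end{proof}

We can now compare \eqref{SYST} with reference chains. Let $\mu_t,\mu'_t$ be the marginals of two solutions of the martingale problem from the same point $(0,\x^0)$. For $\iota\in\{0,1\}$, put $\nu_t=\mu_t-\iota\mu'_t$ if $0<t<1$, and $\nu_t=0$ otherwise. As usual $q'=q/(q-1)$.

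\begin{LEM}\label{POINT}
Under \A{S-$\eps$}, for all $k\ge0$ and at every point of $(0,1)\times\R^{nd}$,
\begin{align*}
|\Delta_k\nu|\le{}&(1-\iota)I_k+C\sum_{l\ge0}2^{-|l-k|/4}\,\fM\Big(|\Delta_l((a-a_0)\nu)|+\sqrt\eps\,|\Delta_l\nu|\Big)\\
&+C\sum_{m=0}^k2^{(m-k)/2}\gamma_m\,\fM S_{m+1}\nu ,
\end{align*}
where $\sum_m\gamma_m^2\le C\eps^2$ and $\sum_k\|I_k(t,\cdot)\|_q\le C_q\,t^{-Q/(2q')}$ for $1<q<\infty$.
\end{LEM}

\begin{proof}
Fix $k$, a point $(t,\y)$, and a characteristic with $\bt_t=\y$. Consider the maps
\[
z\mapsto F_i(s,\theta_s^{i-1}+z,\bt_s^{i,n})-F_i(s,\bt_s),\qquad i\ge2 .
\]
Mollify them and subtract the value at $0$, to get maps $f_i(s,\cdot)$ at uniform distance at most $\eps2^{-2nk}$ from the original ones. Since the $\cE_i$ are convex, $(a_0,f_2,\dots,f_n)$ defines a reference chain. Set
\[
g_i(s,\z)=F_i(s,\bt_s+\z)-F_i(s,\bt_s)-f_i(s,z_{i-1}).
\]
The kernel of $\Delta_k$ is $\psi^{(k)}$, where $\psi=\varphi$ if $k=0$ and $\psi=\varphi-\varphi^{(-1)}$ otherwise. Let $u(s)=P_{s,t}\psi^{(k)}$. It\^o's formula for $u(s,\X_s-\bt_s)$ gives
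\begin{equation}\label{ITO}
\Delta_k\nu_t(\y)=(1-\iota)u(0,\x^0-\bt_0)+\int_0^t\!\!\int\Big[\tfrac12\Tr\big((a-a_0)D_1^2u\big)+\sum_{i\ge2}g_i\cdot D_iu\Big]\nu_s(d\x)\,ds,
\end{equation}
where $a$ is evaluated at $(s,\x)$, and $u,g_i$ at $(s,\x-\bt_s)$.

For $s\in[0,t)$, let $m=m(s)$ be the largest integer $m\le k$ with $t-s\le4^{-m}$. After a dilation, Proposition \ref{REF} applies with $\rho=2^{k-m}$, and $u(s)=\Phi^{(m)}$. Moreover
\[
D_1^2u=4^m(D_1^2\Phi)^{(m)},\qquad g_i\cdot D_iu=4^m(\tilde g_i\cdot D_i\Phi)^{(m)},\qquad\tilde g_i=2^{(2i-3)m}g_i(s,\D_{2^{-m}}\cdot).
\]
By \A{S-$\eps$}, $|\tilde g_i(\z)|\le C\eps\langle\z\rangle^{2n}$. By \eqref{CRIT}, $|\tilde g_i(\z+\h)-\tilde g_i(\z)|\le C\|\h\|$ for $\|\h\|\le1$. Taking the geometric mean, we find
\[
|\tilde g_i\cdot D_i\Phi|_{Q+2}\le C\sqrt\eps\,2^{(m-k)/2}.
\]

The function $D_1^2\Phi$ has zero mean. Since $\int D_i\Phi\,dz_i=0$, the mean of $\tilde g_i\cdot D_i\Phi$ does not change if we subtract from $\tilde g_i$ its value at $z_i=0$. Only the diagonal modulus then remains:
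\[
\Big|\int\tilde g_i\cdot D_i\Phi\Big|\le C2^{(m-k)/2}\gamma_m,\qquad\gamma_m:=\sum_{i\ge2}\int\varpi\big(2^{-m}|z_i|^{1/(2i-1)}\big)\langle\z\rangle^{-Q-1}d\z .
\]
Minkowski's inequality gives $\sum_m\gamma_m^2\le C\eps^2$.

Apply Lemma \ref{PAIR}, with centre $\bt_s$, to $(a-a_0)\nu_s$ and to $\nu_s$. Average the resulting bound over $\|\x-\bt_s\|<2^{-m}$, and integrate over $\{s:m(s)=m\}$. With the factor $4^m$, this is at most a constant times an average over a tube of radius $2^{-m}$ containing $(t,\y)$. Summing over $m$, and using $\sum_{m\le k}2^{(m-k)/2-|l-m|/4}\le C2^{-|l-k|/4}$, we obtain the last two terms of the statement.

For the first term, fix a characteristic $\bt^0$ with $\bt^0_0=\x^0$. With $m=m(0)$, Proposition \ref{REF} and \eqref{FLOW} give
\[
|u(0,\x^0-\bt_0)|\le I_k(t,\y):=C2^{(m-k)/2}2^{mQ}\langle\D_{2^m}(\y-\bt^0_t)\rangle^{-Q-1}.
\]
If $4^{-j-1}<t\le4^{-j}$, then $m=k\wedge j$ and $\|I_k(t,\cdot)\|_q\le C2^{(m-k)/2}2^{mQ/q'}$. The sum over $k$ is at most $C_q2^{jQ/q'}$.
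\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection*{Existence}
If $F_1=0$, the coefficients are continuous in space with linear growth. A solution then exists for any initial law by the usual compactness argument \cite[Theorem 6.1.7 and Chapter 10]{SV}. Given the starting point, its running maximum has Gaussian tails. Novikov's condition on short intervals and Girsanov's theorem therefore restore $F_1$.

\subsection*{Uniqueness under \A{S-$\eps$} for small $\eps$}
Fix $q=1+1/(8Q)$, so that $Q/q'<1/8$. Norms are now taken in $L^q((0,1)\times\R^{nd})$. Then $\sum_k\|I_k\|_q\le C$.

Let $\mathcal D_K$ be the family of boxes $\D_{2^{-K}}(\z+[0,1)^{nd})$, $\z\in\mathbb Z^{nd}$. These partitions are nested. For a bounded family $\lambda=(\lambda_t)$ of signed measures, define the finite quantity
\[
N_K(\lambda)=\Big(\int_0^1\sum_{R\in\mathcal D_K}|R|^{1-q}\,|\lambda_t|(R)^q\,dt\Big)^{1/q}.
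\]
If $\lambda$ has a density, then $N_K(\lambda)\le\|\lambda\|_q$. The decay of $\varphi$ and the superadditivity of $x\mapsto x^q$ give
\begin{equation}\label{N1}
\|S_l\lambda\|_q+\|\Delta_l\lambda\|_q\le CN_l(\lambda)\le C2^{(l-K)/8}N_K(\lambda),\qquad l\ge K .
\end{equation}
Take a Schwartz function $\eta\ge0$, with $\eta\ge1$ on $[-1,1]^{nd}$ and $\hat\eta$ supported in $\{\|\xi\|\le1\}$. Since $\eta^{(K)}*\lambda=\eta^{(K)}*S_K\lambda$,
\begin{equation}\label{N2}
N_K(\lambda)\le\|\eta^{(K)}*\lambda\|_q\le C\|S_K\lambda\|_q\qquad\text{if }\lambda\ge0 .
\end{equation}

We claim that, uniformly in $K$,
\begin{equation}\label{MAIN}
\|S_K\nu\|_q\le C(1-\iota)+C\sqrt\eps\,N_K(\nu).
\end{equation}
Since $S_K\nu=\sum_{k\le K}\tilde\Delta_k\Delta_k\nu$, duality and \eqref{LP} bound the left side by $C\|(\sum_{k\le K}|\Delta_k\nu|^2)^{1/2}\|_q$. We insert Lemma \ref{POINT}. Let $\lambda$ be either $\sqrt\eps\,\nu$ or an entry of $(a-a_0)\nu$, so that $N_K(\lambda)\le\sqrt\eps N_K(\nu)$.

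By Young's inequality in $\ell^2$, \eqref{FS}, \eqref{LP} and \eqref{N1}, the terms with $l\le K$ contribute at most
\[
C\Big\|\Big(\sum_{l\le K}|\Delta_l\lambda|^2\Big)^{1/2}\Big\|_q\le C\|S_{K+1}\lambda\|_q\le CN_K(\lambda).
\]
By the triangle inequality and \eqref{N1}, those with $l>K$ contribute at most
\[
C\sum_{l>K}2^{-(l-K)/4}\|\Delta_l\lambda\|_q\le CN_K(\lambda).
\]
Finally, $|S_{m+1}\nu|\le CMS_{K+2}\nu$ for $m\le K$. The last sum of Lemma \ref{POINT} therefore contributes at most $C(\sum\gamma_m^2)^{1/2}\|S_{K+2}\nu\|_q\le C\eps N_K(\nu)$. This proves \eqref{MAIN}.

Let $\eps\le\eps_0$, with $\eps_0$ small in terms of $n,d,\Lambda$ and the $\cE_i$. For $\iota=0$, \eqref{N2} and \eqref{MAIN} give $\sup_K\|S_K\mu\|_q<\infty$. Hence $\mu\in L^q$, and likewise $\mu'\in L^q$. For $\iota=1$, we let $K\to\infty$ and get $\|\mu-\mu'\|_q\le\frac12\|\mu-\mu'\|_q$.

By continuity of the paths, $\mu_t=\mu'_t$ for all $t\le1$. By scaling and time shifts, the one-dimensional marginals are unique at all times and from every starting point. This implies uniqueness, by conditioning \cite[Section 6.2]{SV}. Girsanov's theorem extends the conclusion to any bounded Borel $F_1$.

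\subsection*{Localization}
We use the following principle \cite[Chapter 4, Theorems 6.1 and 6.2]{EK}, applied to the space-time process; see also \cite[Section 6.6]{SV}. If solutions exist for every initial law, and if near each point the coefficients agree with those of a well-posed martingale problem, then uniqueness holds.

Fix a point, with spatial position $0$ for simplicity, and a neighbourhood $I\times\prod B_j$ as in the assumptions, with balls centred at $0$. Pick $A_i\in\cE_i$. Choose $\delta>0$ such that the closed $\delta$-neighbourhoods $\cE_i'$ of the $\cE_i$ lie in $GL_d(\R)$. They are compact and convex, and we let $\eps_0$ correspond to them.

Let $\chi:\R^d\to[0,1]$ be smooth, supported in $\bigcap B_j$, equal to $1$ near $0$, and with $\sup|z||D\chi(z)|$ as small as we wish. A slowly varying function of $\log|z|$ will do. Let $\pi$ project each block onto the closed ball of radius $\varrho$. For $t\in I$ and $i\ge2$, set $\hat a(t,\x)=a(t,\pi\x)$, $a_0(t)=a(t,0)$ and
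\[
\hat F_i(t,\x)=\chi(x_{i-1})F_i(t,x_{i-1},\pi\x^{i,n})+(1-\chi(x_{i-1}))\big[F_i(t,0,\pi\x^{i,n})+A_{i-1}x_{i-1}\big].
\]
For $t\notin I$, set $\hat a=a_0=I_d$ and $\hat F_i=A_{i-1}x_{i-1}$.

The Jacobian of $\hat F_i$ in $x_{i-1}$ is a convex combination of $D_{i-1}F_i$ and $A_{i-1}$, plus a term bounded by $C|x_{i-1}||D\chi|$. It lies in $\cE'_{i-1}$ for a suitable $\chi$. For $j\ge i$, the increments of $\hat F_i$ in $x_j$ obey the bound in \A{R} with $|x_j-y_j|$ replaced by $|x_j-y_j|\wedge2\varrho$. So we may take $\varpi=\sum_i\varpi_i$, where
\[
\varpi_i(r)=\omega_{ii}(r^{2i-1}\wedge2\varrho)\,\min\big(1,(2\varrho)^{1/(2i-1)}/r\big).
\]
By monotonicity,
\[
\sup_r\sum_m\varpi_i(2^mr)^2\le C\omega_{ii}(2\varrho)^2+C\int_0^{2\varrho}\omega_{ii}(r)^2\frac{dr}r .
\]
By \A{C} and \eqref{SD}, the coefficients $(\hat a,0,\hat F_2,\dots,\hat F_n)$ satisfy \A{S-$\eps_0$} when $\varrho$ is small. Add a bounded $\hat F_1$ that equals $F_1$ near the point. We obtain a well-posed problem that agrees with the original one near that point. The theorem follows. \qed

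\section{Proof of Theorem \ref{T2}}
We write $(v,x)$ for $(x_1,x_2)$ and $U$ for $F_2$. A smooth function of $(t,v,x)$ is \emph{tame} if it is bounded, together with each of its iterated derivatives along $\partial_t+v\partial_x$, $\partial_v$ and $\partial_x$. Functions of $(t,v,x)$ are evaluated along the process under consideration, and $\bE Y=\E\int_0^1Y_t\,dt$. Fix a non-negative $\zeta\in C_c^\infty((1/2,1))$ with integral $1$, and set
\[
\Gamma(c)=\frac14\int\zeta(y)e^{-cy^3/6}dy,\qquad\delta(r)=\frac18\,\omega(r^3).
\]

The next proposition says that a small change of the drift makes the volatility readable from the current position. The reading is stable under arbitrary adapted perturbations of the volatility. The proof is in Appendix \ref{APPB}.

\begin{PROP}\label{READ}
There are numerical constants $b_0,C_0>0$ with the following property. Let $U_1-v$ be tame, with $|\partial_vU_1-1|\le1/4$. Let $\bar a^0,\bar a^1$ be tame with values in $[1,2]$, and let $\eps>0$. Then there are radii $\eps\ge r_1>\dots>r_K>0$ with $r_{k+1}\le r_k/2$, and tame functions $f_1,\dots,f_K,H$, such that
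\begin{equation}\label{FK}
|f_k|\le r_k\delta(r_k),\qquad|\partial_xf_k|\le2r_k^{-2}\delta(r_k),\qquad\Big|\sum_kf_k\Big|+\Big|\sum_k\partial_vf_k\Big|\le\eps,
\end{equation}
and such that the following holds. If $\bar a\in\{\bar a^0,\bar a^1\}$, if $b$ is progressively measurable with $|b|\le\bar b\le b_0$ for a constant $\bar b$, and if
\begin{equation}\label{VX}
dV=\big(\bar a\,(1+b_t)\big)^{1/2}dW,\qquad dX=\Big(U_1+\sum_kf_k\Big)dt,
\end{equation}
then, whatever the starting point,
\[
\bE\Big(\big|H-\Gamma\big(\bar a\,(\partial_vU_1)^2\big)\big|-C_0\bar b\Big)_+\le\eps .
\]
\end{PROP}

Put
\[
\gamma=\tfrac12\min_{[1/4,5]}|\Gamma'|,\qquad\varsigma=\min\Big(b_0,\frac\gamma{8C_0}\Big),\qquad\alpha_J=\alpha_0(1+\varsigma)^{-J}.
\]
Starting from $a^0=1$ and $U^0=v$, we construct tame functions $a^J$ and $U^J-v$, with $1\le a^J\le1+\alpha_0-\alpha_J$. For $\beta\in\{0,1\}$, let $\X^{J,\beta}$ be the solution of
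\[
dV=(a^J+\beta\alpha_J)^{1/2}dW,\qquad dX=U^Jdt .
\]
These equations have Lipschitz coefficients. We solve all of them with the same Brownian motion and the same arbitrary starting point $(v_0,x_0)$.

\subsection*{The inductive step}
Apply Proposition \ref{READ} with $U_1=U^{J-1}$, $\bar a^\beta=a^{J-1}+\beta\alpha_J$ and some $\eps_J\le2^{-J}\alpha_0/4$. We also take $\eps_J$ smaller than half of every radius used at earlier steps. With $c^\beta=\bar a^\beta(\partial_vU^{J-1})^2$, we have $\Gamma(c^0)-\Gamma(c^1)\ge\gamma\alpha_J$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Define
\[
h_J=\chi\Big(\frac{\Gamma(c^0)-H}{\gamma\alpha_J}\Big),\qquad a^J=a^{J-1}+\varsigma\alpha_Jh_J,\qquad U^J=U^{J-1}+\sum_kf_k .
\]
The process $\X^{J,\beta}$ is of the form \eqref{VX}, with $\bar a=\bar a^\beta$ and $\bar b=\varsigma\alpha_J$. Here $C_0\bar b\le\gamma\alpha_J/8$, while $h_J=\beta$ wherever $|H-\Gamma(c^\beta)|\le\gamma\alpha_J/4$. Hence, along $\X^{J,\beta}$,
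\begin{equation}\label{BIT}
\bE|h_J-\beta|^2\le8\eps_J/(\gamma\alpha_J).
\end{equation}
Since $\alpha_{J-1}=(1+\varsigma)\alpha_J$,
\[
a^J+\beta\alpha_J=(a^{J-1}+\beta\alpha_{J-1})+\varsigma\alpha_J(h_J-\beta).
\]
So $\X^{J,\beta}$ solves the equation of $\X^{J-1,\beta}$, up to errors in the coefficients that tend to $0$ in $L^2(dt\otimes d\mathbb P)$ with $\eps_J$, by \eqref{FK} and \eqref{BIT}. The Lipschitz constants of that equation were fixed before $\eps_J$. By Gronwall's lemma we can choose $\eps_J$, independently of the starting point, so that
\begin{equation}\label{CAUCHY}
\Big\|\sup_{t\le1}|\X^{J,\beta}_t-\X_t^{J-1,\beta}|\Big\|_{L^2}\le2^{-J}\alpha_0/8,\qquad\beta=0,1 .
\end{equation}

\subsection*{The limit}
The functions $a^J$, $U^J$ and $\partial_vU^J$ converge uniformly. Their limits $a$, $U$ and $\partial_vU$ satisfy (i), and $U-v$ is bounded.

All the radii used form one sequence $(r_k)$ with $r_{k+1}\le r_k/2$. The function $\delta(r)$ is non-decreasing and $\delta(r)/r$ is non-increasing. For $|h|=r^3$, \eqref{FK} therefore gives
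\[
|U(t,v,x+h)-U(t,v,x)|\le2\delta(r)\sum_{r_k\le r}r_k+2r^2\delta(r)\sum_{r_k>r}r_k^{-1}\le8r\delta(r).
\]
This is (ii).

For each $\beta$, the laws of $\X^{J,\beta}$ are tight. Since $\alpha_J\to0$, every limit point solves the martingale problem for the same pair $(a,U)$. By \eqref{CAUCHY}, under such a limit the $L^2$ norm of $V_1-v_0$ is within $\alpha_0/8$ of $(1+\beta\alpha_0)^{1/2}$. As $(1+\alpha_0)^{1/2}-1>\alpha_0/4$, the limits for $\beta=0$ and $\beta=1$ differ. This is (iii). \qed

\appendix
\section{Proof of Lemma \ref{CONTROL}}\label{APPA}
We use the backstepping method of control theory \cite{KKK}. For a unit vector $z$, the compact convex set $\{A^*z:A\in\cE_i\}$ does not contain $0$. So there is a vector $p$ with $Ap\cdot z\ge2$ for all $A\in\cE_i$. A partition of unity on the sphere and homogeneous extension give a Lipschitz map $p_i:\R^d\to\R^d$ with $p_i(0)=0$ and
\[
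Ap_i(z)\cdot z\ge|z|^2,\qquad A\in\cE_i,\ z\in\R^d .
\]
For gains $K_1,\dots,K_n>0$, define the bi-Lipschitz change of variables $y_n=J_n$, $y_i=J_i+K_{i+1}p_i(y_{i+1})$. Use the feedback $\dot J_1=-K_1y_1$. Then
\[
\dot y_1=-K_1y_1+R_1,\qquad\dot y_i=A_{i-1}y_{i-1}-K_iA_{i-1}p_{i-1}(y_i)+R_i\quad(i\ge2),
\]
where $R_n=0$ and $R_i=K_{i+1}\frac d{ds}p_i(y_{i+1})$. By downward induction, $|R_i|\le C_i\sum_{j\ge i}|y_j|$, where $C_i$ does not depend on $K_1,\dots,K_i$. Young's inequality gives
\[
\frac12\frac d{ds}|y|^2\le|y|^2+\sum_i(C'_i-K_i)|y_i|^2,
\]
with $C_i'$ again independent of $K_1,\dots,K_i$. Choose $K_i=C_i'+2$ for $i=n,\dots,1$ in turn. Then $|J(s)|\le Ce^{-s}|J(0)|$.

For $\ell>0$, the path $(\ell^{1-i}J_i(s_0+\ell s))_i$ solves a system of the same kind. Applying the feedback to it during a real time $L\ell$ multiplies $|J|_\ell:=|(\ell^{1-i}J_i)_i|$ by at most $Ce^{-L}$, with a control $|\dot J_1|\le C|J|_\ell/\ell$. Also $|J|_{\ell/2}\le2^{n-1}|J|_\ell$. Fix $L$ with $2^{n-1}Ce^{-L}\le1/2$, and use $\ell=2^{-m}/L$ for $m=1,2,\dots$ in turn. The total time is $1$. During step $m$ we have $|J|_\ell\le C2^{-m}|\xi|$, so $|\dot J_1|\le C|\xi|$ and $J(1)=0$. The path is adapted, since on each step it solves a Lipschitz equation with adapted coefficients. \qed

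\section{Proof of Proposition \ref{READ}}\label{APPB}

\subsection*{Step 1. Construction}
Fix $\tau>0$ with $\tau^{1/8}\le1/16$. Let $\theta\in C_c^\infty((0,\tau))$ satisfy $0\le\theta\le1$ and $\int\theta=\tau/2$, and put $\theta_1(u)=u\theta(u)$. Let $\kappa:\R\to[0,1]$ be smooth, with $\kappa(y)=1$ for $|y-1|\le\tau^{1/8}$ and $\kappa(y)=0$ for $|y-1|\ge2\tau^{1/8}$.

For $\lambda\ge2$ and small $r_1$, set $r_k=r_1\lambda^{1-k}$ and $\delta_k=\delta(r_k)$. Since $\omega$ is not square Dini, $\sum_k\delta_k^2=\infty$. We can therefore choose $K$ such that
\[
\Sigma:=\sum_{k\le K}\delta_k^2\in[\tau^{-5/2},2\tau^{-5/2}].
\]

We keep $\tau$ fixed and work in the limit $\lambda\to\infty$, $r_1\to0$, to which $o(1)$ refers. The symbol $o_k$ stands for deterministic non-negative numbers with $\sum_ko_k^2\to0$, uniformly over the processes considered. Examples are $r_k$, $\delta_k^2$, $\delta_k/\lambda$ and $\sum_{l<k}\lambda^{l-k}\delta_l$, as well as their multiples by constants depending on $\tau,U_1,\bar a$. Note that $\sum_k\delta_ko_k=o(1)$. The constants $C$ below are numerical; in particular they do not depend on $\tau$.

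Starting from $U_1$ and $\Pi_1=1$, define recursively
\begin{gather*}
\Psi_k[w]=\sum_{j\in\mathbb Z}w(r_k^{-2}t-j)\exp\Big(\ii\,\frac{x-(t-jr_k^2)U_k}{r_k^3}\Big),\qquad\kappa_k=\kappa(\Pi_k),\\
f_k=\delta_kr_k\kappa_k\re\Psi_k[\theta],\qquad U_{k+1}=U_k+f_k,\qquad\Pi_{k+1}=\Pi_k\big(1+\delta_k\kappa_k\im\Psi_k[\theta_1]\big),
\end{gather*}
and set
\[
H=\frac1{\Sigma\tau}\sum_{k\le K}\delta_k\im\Psi_k[\zeta].
\]
By induction, $f_k$, $\Pi_k$ and $H$ are tame, and $|\Pi_k-1|\le3\tau^{1/8}$. The product $\Pi_k$ follows the slope of $U_k$. Indeed, differentiation gives
\begin{equation}\label{SLOPE}
\frac{\partial_vU_{k+1}}{\Pi_{k+1}}=\frac{\partial_vU_k}{\Pi_k}+\frac{\delta_k\,\kappa'(\Pi_k)\,r_k\partial_v\Pi_k\,\re\Psi_k[\theta]}{\Pi_{k+1}} .
\end{equation}

We now bound derivatives. Given a point $z$ and a number $p$ with $|p-U_k(z)|\le r_k$, consider the constant vector fields $r_k^2(\partial_t+p\partial_x)$, $r_k\partial_v$ and $r_k^3\partial_x$. Let $[g]_k$ be the supremum, over $z$ and $p$, of the absolute values at $z$ of the derivatives of $g$ of orders $1,2,3$ along these fields. Let $[g]_k^\circ$ be the same quantity for $g/r_k$, with the first order derivative along $r_k\partial_v$ left out. Since $|f_k|\le r_k/2$, a number $p$ admissible at level $k+1$ is admissible at level $k$. Hence
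\[
[g]_{k+1}\le[g]_k/\lambda,\qquad[g]^\circ_{k+1}\le[g]^\circ_k/\lambda .
\]

Put $\eta_k=[U_k]_k^\circ+[\Pi_k]_k$, so that $\eta_1=O(r_1)$. As long as $\eta_k\le1$ and $|\partial_vU_k|\le2$, the derivatives of orders $1,2,3$ of the phases in $\Psi_k$ are bounded by $C$ on the support of $\theta$. The chain rule then gives
\[
\eta_{k+1}\le\lambda^{-1}(\eta_k+C_\tau\delta_k),
\]
and the last term of \eqref{SLOPE} is at most $C_\tau\delta_k\eta_k$ in absolute value. The induction closes for large $\lambda$ and small $r_1$, and yields
\begin{equation}\label{DER}
\eta_k=o_k,\qquad\partial_vU_k=\Pi_k(\partial_vU_1+o(1)),\qquad|\partial_vU_k-\partial_vU_1|\le4\tau^{1/8}.
\end{equation}
Also $|\partial_xf_k|\le\delta_kr_k^{-2}(1+o_k)$. So \eqref{FK} holds if $\tau$ is small.

\subsection*{Step 2. Notation for the oscillations}
Let $(V,X)$ solve \eqref{VX}, with $\bar b\le1/2$. For a complex It\^o process $dA=A'dt+A''dW$, set
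\[
|A|_k=\operatorname{ess\,sup}\,\big(r_k^2|A'|+r_k|A''|\big),
\]
so that $|A|_{k+1}\le|A|_k/\lambda$. Let $c_k=\bar a(\partial_vU_k)^2$, which lies in $[1/4,5]$. The velocity $U_{K+1}$ of $X$ is within $r_k$ of $U_k$, so \eqref{DER} and It\^o's formula give
\[
|c_k|_k+|\Pi_k|_k+|\kappa_k|_k\le o_k .
\]
In the variables $s=t/r_k^2$, $\mathsf U=U_k/r_k$, $\mathsf X=X/r_k^3$, and with a rescaled Brownian motion $\mathsf W$,
\begin{equation}\label{RESC}
d\mathsf U=\big(c_k(1+b)\big)^{1/2}d\mathsf W+O(o_k)\,ds,\qquad d\mathsf X=\big(\mathsf U+\delta_k\kappa_k\re\Psi_k[\theta]+O(o_k)\big)ds .
\end{equation}

A \emph{profile} is a real smooth function $w(u,c)$ on $\R\times[1/4,5]$, vanishing for $u\ge1$, with
\[
\|w\|:=\|w\|_0+\|\partial_uw\|_0+\|\partial_cw\|_0+\|\partial_c^2w\|_0<\infty,\qquad\|w\|_0:=\sup e^{|u|}|w| .
\]
In $\Psi_k[w]$ we take $c=c_k$. Then $|\Psi_k[w]|+|\Psi_k[w]|_k\le C\|w\|$. Define
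\[
\cR w(u,c)=\int_u^\infty w(y,c)e^{-c(y^3-u^3)/6}dy,\qquad\cT w=\frac c2u^2\,\cR w,\qquad m_w(c)=\frac12\int\theta(u)\cR w(u,c)\,du .
\]
Since $y^3-u^3\ge\frac34u^2(y-u)$ for $y\ge u$, we have $\|(1+u^2)\cR w\|_0\le C\|w\|_0$. Moreover
\[
\partial_u\cR w=\cT w-w=\cR(\partial_uw-cu\cR w),\qquad\partial_c\cR w=\cR(\partial_cw-\tfrac12u^2\cR w).
\]
It follows that
\begin{equation}\label{RT}
\|\cR w\|+\|\cT w\|\le C\|w\|,\qquad|m_w|\le\tau\|\cR w\|_0 .
\end{equation}

\subsection*{Step 3. One scale}
We claim that, for every profile $w$ and every It\^o process $A$ with $|A|\le1$,
\begin{equation}\label{ONE}
\Big|\bE\Big[A\big(\Psi_k[w]-\ii\delta_k\kappa_km_w(c_k)+b\,\Psi_k[\cT w]\big)\Big]\Big|\le C\bar b\,\tau\delta_k\|\cR w\|_0\,\bE|A|+C\|w\|(|A|_k+o_k).
\end{equation}
Here $o_k$ does not depend on $A$ or $w$. For $\xi\in\{0,1,2\}$ and an integer $l\ge0$, put
\[
\Psi^{\xi,l}[g]=\sum_jg(s-j,c_k)\exp\big(\ii\xi\mathsf X+\ii(l-\xi(s-j))\mathsf U\big),
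\]
so that $\Psi^{1,0}=\Psi_k$. Suppose that $\partial_uG=\frac c2(l-\xi u)^2G-g$. Apply It\^o's formula and \eqref{RESC} to $A\Psi^{\xi,l}[G]$ on $0\le s\le r_k^{-2}$, take expectations, and multiply by $r_k^2$. This gives
\begin{equation}\label{CORR}
\begin{aligned}
\bE\big[A\Psi^{\xi,l}[g]\big]={}&-\bE\Big[bA\Psi^{\xi,l}\big[\tfrac c2(l-\xi u)^2G\big]\Big]+\ii\xi\delta_k\bE\big[A\kappa_k(\re\Psi_k[\theta])\Psi^{\xi,l}[G]\big]\\
&+O\big(N_l(G)(|A|_k+o_k)\big),
\end{aligned}
\end{equation}
where $N_l(G)=\sup(1+l+|u|)^3(|G|+|\partial_cG|+|\partial^2_cG|)$. The error collects the boundary terms, the variations of $A$ and $c_k$, and the remainders in \eqref{RESC}.

Use \eqref{CORR} first with $(\xi,l)=(1,0)$, $g=w$ and $G=\cR w$. The first term on the right is $-\bE[bA\Psi_k[\cT w]]$. In the second, expand
\[
2(\re\Psi_k[\theta])\Psi_k[\cR w]=\sum_{l\ge0}\big(\Psi^{0,l}[g_l]+\Psi^{2,l}[g_l]\big),\qquad g_l(u,c)=\theta(u)\,\cR w(u-l,c).
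\]
We treat each term by \eqref{CORR} again, with $A\kappa_k$ in place of $A$. If $(\xi,l)\ne(0,0)$, take
\[
G(u,c)=\int_u^\infty g_l(y,c)\exp\Big(-\frac c2\int_u^y(l-\xi z)^2dz\Big)dy .
\]
The inner integral is at least $y-u-1$. Hence $|G|\le C\tau\|\cR w\|_0e^{-l-|u|/8}$ and $N_l(G)\le Ce^{-l/2}\|w\|$, and
\[
\big|\bE\big[A\kappa_k\Psi^{\xi,l}[g_l]\big]\big|\le Ce^{-l/2}\Big(\bar b\,\tau\|\cR w\|_0\,\bE|A|+\|w\|(\delta_k+|A|_k+o_k)\Big).
\]
If $(\xi,l)=(0,0)$, fix $\zeta_0\in C_c^\infty$ with $\sum_j\zeta_0(\cdot-j)=1$. The function $g=g_0-2m_w\zeta_0$ has zero integral in $u$, so $G=\int_u^\infty g$ has compact support. Then \eqref{CORR} gives
\[
\big|\bE\big[A\kappa_k\big(\Psi^{0,0}[g_0]-2m_w(c_k)\big)\big]\big|\le C\|w\|(|A|_k+o_k).
\]
Multiplying these bounds by $\delta_k$ and summing over $l$, we get \eqref{ONE}.

\subsection*{Step 4. All scales together}
For a family of It\^o processes with $|A_k|\le1$, put
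\[
\cN(A)=\sqrt\Sigma+\sum_k\delta_k|A_k|_k+\tau\sum_k\delta_k^2\,\bE|A_k| .
\]
Let $\mathcal K$ be the best constant such that, for all such families and all profiles,
\begin{equation}\label{ALL}
\bE\Big|\sum_k\delta_kA_k\Psi_k[w]\Big|\le\mathcal K\|w\|\,\cN(A).
\end{equation}
It is finite because $K$ is finite. We show that $\mathcal K\le C$ if $b_0$ is small.

Let $\|w\|=1$. The indices with $|A_k|_k>1$ contribute at most $C\cN(A)$ to the left side, so we replace those $A_k$ by $0$. Then $Y_k=\sum_{l<k}\delta_lA_l\Psi_l[w]$ satisfies
\[
|Y_k|_k\le C\sum_{l<k}\lambda^{l-k}\delta_l=o_k .
\]
Let $\phi(y)=(\Sigma+|y|^2)^{1/2}$ and $B_k=A_k\overline{Y_k}/\phi(Y_k)$. We have $|B_k|\le|A_k|$ and $|B_k|_k\le C(|A_k|_k+o_k)$, so $\cN(B)\le C\cN(A)$. The Hessian of $\phi$ is bounded by $\Sigma^{-1/2}$. Taylor's formula therefore gives
\[
|Y_{K+1}|\le\phi(Y_{K+1})\le C\sqrt\Sigma+\re\sum_k\delta_kB_k\Psi_k[w].
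\]
Apply \eqref{ONE} to each $B_k$. Since $b$ does not depend on $k$, \eqref{RT} yields
\[
\bE|Y_{K+1}|\le C\cN(A)+\bar b\,\bE\Big|\sum_k\delta_kB_k\Psi_k[\cT w]\Big|\le C(1+\bar b\,\mathcal K)\,\cN(A).
\]
Thus $\mathcal K\le C(1+b_0\mathcal K)$, which proves the claim.

Now let the $A_k$ be real, with $|A_k|\le1$ and $|A_k|_k\le o_k$, and let $w$ be a fixed profile. Combining \eqref{ONE} and \eqref{ALL} and taking imaginary parts, we obtain
\begin{equation}\label{SUM}
\begin{aligned}
&\Big|\sum_k\delta_k\bE\Big[A_k\big(\im\Psi_k[w]-\delta_k\kappa_km_w(c_k)\big)\Big]\Big|\\
&\qquad\le C\bar b\,\big(\|\cR w\|_0+\|\cT w\|\big)\Big(\sqrt\Sigma+\tau\sum_k\delta_k^2\,\bE|A_k|\Big)+o(1).
\end{aligned}
\end{equation}

\subsection*{Step 5. Conclusion}
We first check that the cut-offs $\kappa_k$ are rarely active. The definitions give
\[
\|\cR\theta_1\|_0+\|\cT\theta_1\|\le C\tau^2,\qquad|m_{\theta_1}|\le C\tau^3,\qquad\bE|\Psi_k[\theta_1]|^2\le C\tau^3 .
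\]
With $A_l=(\Pi_l-1)\Pi_l\kappa_l$ for $l<k$, and $A_l=0$ otherwise,
\[
(\Pi_k-1)^2\le2\sum_l\delta_lA_l\im\Psi_l[\theta_1]+C\sum_l\delta_l^2|\Psi_l[\theta_1]|^2 .
\]
By \eqref{SUM}, uniformly in $k$,
\[
\bE(\Pi_k-1)^2\le C(\Sigma\tau^3+\sqrt\Sigma\,\tau^2)+o(1)\le C\tau^{1/2}+o(1).
\]
Hence $\bE(1-\kappa_k)\le C\tau^{1/4}+o(1)$. Next, $m_\zeta(c)=\tau\Gamma(c)(1+O(\tau^3))$, and $|c_k-c_1|\le C\tau^{1/8}$ by \eqref{DER}. Therefore
\begin{equation}\label{SIG}
\bE\big|\kappa_km_\zeta(c_k)-\tau\Gamma(c_1)\big|\le C\tau^{9/8}+o(1).
\end{equation}

Let $C_0$ be the factor $C(\|\cR\zeta\|_0+\|\cT\zeta\|)$ in \eqref{SUM}. It is numerical. Decrease $b_0$ so that $C_0b_0\le1$. For either sign, set
\[
Y_k=\sum_{l<k}\delta_l\Big(\pm\big(\im\Psi_l[\zeta]-\delta_l\tau\Gamma(c_1)\big)-C_0\bar b\,\tau\delta_l\Big),\qquad\phi(y)=\tfrac12\big(y+\sqrt{\Sigma+y^2}\big)\ge y_+ .
\]
The processes $A_k=\phi'(Y_k)$ take values in $[0,1]$ and satisfy $|A_k|_k\le o_k$. Taylor's formula gives
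\[
\phi(Y_{K+1})\le C\sqrt\Sigma+\sum_kA_k(Y_{k+1}-Y_k).
\]
Apply \eqref{SUM} with $w=\zeta$, and then \eqref{SIG}. The term $C_0\bar b\,\tau\sum_k\delta_k^2\,\bE A_k$ cancels, and we are left with
\[
\bE(Y_{K+1})_+\le C\sqrt\Sigma+C\Sigma\tau^{9/8}+o(1).
\]
But $Y_{K+1}=\Sigma\tau\big(\pm(H-\Gamma(c_1))-C_0\bar b\big)$ and $\sqrt\Sigma\le\Sigma\tau^{5/4}$. Adding the bounds for the two signs, we find
\[
\bE\big(|H-\Gamma(c_1)|-C_0\bar b\big)_+\le C\tau^{1/8}+o(1).
\]
It remains to choose $\tau$ small, and then $\lambda$ large and $r_1$ small. \qed

\end{document}
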